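\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand\SLE{\sqsubseteq}
\newcommand\NLE{\not\sqsubseteq}
\newcommand\Nat{\mathbb{N}}
\newcommand\CC{\mathcal{C}}
\newcommand\WW{\mathcal{W}}
\newcommand\Fix{\operatorname{Fix}}

\begin{document}

\title{Common Fixed-Point Theorems for Non-Transitive Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the fixed-point theorem of Dubut and Yamada for non-transitive relations from one monotone map to families of any cardinality. The common (quasi-)fixed points inherit the completeness of the underlying relation whenever the maps generate a left reversible monoid, in particular whenever they commute. No other monoid has this property. We also weaken their order assumption, attractivity, and show that on reflexive relations it is already the weakest adequate Horn condition satisfied by posets. For the existence of a quasi-fixed point of a single map on a well-complete set we remove every order assumption, and we show that this cannot be done for two commuting maps.
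\end{abstract}

\maketitle

\section*{Introduction}

The fixed points of a monotone map on a complete lattice form a complete lattice. Tarski~\cite{Tar55} proved this together with a stronger statement: the same holds for the common fixed points of any commuting family of monotone maps. Later work has weakened the hypotheses along three lines.
\begin{itemize}
\item \emph{Weaker completeness:}
Abian and Brown~\cite{AB61} obtained a fixed point from suprema of well-ordered subsets alone. Markowsky~\cite{Mar76} proved that chain-completeness of a poset passes to the fixed points, also for commuting families.

\item \emph{Weaker order axioms:}
Skala~\cite{Ska71} introduced \emph{pseudo-orders}, which need not be transitive. Bhatta~\cite{Bha05} found least fixed points in weakly chain-complete pseudo-ordered sets, and Bhatta and George~\cite{BG11} showed that several kinds of completeness are inherited. Dubut and Yamada~\cite{DY22} unified these results. Their theorem concerns one monotone map on an \emph{attractive} relation, a common generalization of transitive and antisymmetric relations.

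\item \emph{Several maps:}
Stouti and Maaden~\cite{SM13} treated finite commuting families on complete pseudo-ordered sets. Khamsi and Pouzet~\cite{KP18}, following Baillon~\cite{Bai88}, treated arbitrary commuting families on relational systems with a compact and normal structure. Their compactness can fail even in a complete pseudo-ordered set (Example~\ref{exa:cofinal}). Pairs of maps on complete lattices were studied further by Merryfield and Stein~\cite{MS99}. In topological fixed-point theory, a standard substitute for commutativity is \emph{left reversibility}, which says that any two right ideals meet; see for instance Mitchell~\cite{Mit72}.
\end{itemize}

In this paper we determine exactly which monoids can replace the single map in the theorem of Dubut and Yamada, and how far its assumption on the relation can be weakened. We prove the following.
\begin{itemize}
\item Existence without order assumptions (Section~\ref{sec:arbitrary}):
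Every monotone map $f$ on a well-complete set has a \emph{quasi-fixed point}, that is, a point with $f x \SLE x$ and $x \SLE f x$. The relation $\SLE$ is arbitrary. The corresponding statement for two commuting maps is false, even if every subset has a supremum.

\item Common fixed points (Section~\ref{sec:pseudo}):
A monoid has a common fixed point in each of its monotone actions on well-complete pseudo-ordered sets if and only if it is left reversible. We also identify how much choice is needed for commuting families.

\item Completeness of the set of common fixed points (Section~\ref{sec:completeness}):
If monotone maps on a \emph{weakly attractive} set generate a left reversible monoid, then their common (quasi-)fixed points inherit full, connex, directed and well-completeness. This is our main result, Theorem~\ref{thm:main}. We then show in what sense its assumptions are necessary.
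\end{itemize}

\subsection*{Comparison with \cite{DY22}}
The main theorem of \cite[Section~4.2]{DY22} reads as follows, in the terminology recalled below. Let $A$ be attractive and $\CC$-complete, where $\CC$ contains the well-related subsets of $A$ and contains $X\cup Y$ whenever $X,Y\in\CC$ and $X\SLE Y$. Then the quasi-fixed points of a monotone map, together with any set of its strict fixed points, form a $\CC$-complete set.

Theorem~\ref{thm:main} contains this statement. It allows many maps, and it assumes less about both the relation and the class $\CC$. Finite commuting families on pseudo-ordered sets can be derived from \cite{DY22} by adding one map at a time. We know of no earlier result in that setting for infinite commuting families or for left reversible monoids. On posets, left reversible monoids can be handled by adapting the classical argument, and we do not claim that case as new. Unlike the proofs in \cite{DY22}, ours use ordinals and have not been checked by a proof assistant.

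\section{Preliminaries}

We follow the terminology of \cite{DY22}. A \emph{related set} is a set $A$ with an arbitrary binary relation $\SLE$. Subsets carry the restricted relation and products the componentwise one. An element $x$ is \emph{reflexive} if $x\SLE x$. We write $x\sim y$ if $x\SLE y$ and $y\SLE x$. For subsets, $X\SLE Y$ means that $x\SLE y$ for all $x\in X$ and $y\in Y$; we omit the braces around singletons. A map $f$ is \emph{monotone} if $x\SLE y$ implies $fx\SLE fy$.

A related set is \emph{pseudo-ordered} if it is reflexive and antisymmetric. It is \emph{attractive} if, whenever $x\sim y$, every $z$ satisfies
\begin{equation}\label{eq:attract}
z\SLE x \implies z\SLE y \qquad\text{and}\qquad x\SLE z\implies y\SLE z .
\end{equation}

An element $b$ is a \emph{bound} of $X$ if $X\SLE b$. An element $e\in X$ is \emph{least} in $X$ if $e\SLE X$, and \emph{greatest} if $X\SLE e$. A \emph{supremum} of $X$ is a least bound. Thus suprema are reflexive, and under antisymmetry they are unique. For a class $\CC$ of sets, $A$ is \emph{$\CC$-complete} if each subset of $A$ in $\CC$ has a supremum. It is \emph{fully complete} if all its subsets have one. When a subset $B\subseteq A$ is called complete in any of these senses, the bounds and suprema are taken in $B$.

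We use Hartogs' theorem in the following form: no sequence indexed by all ordinals, with values in a set, is injective. This does not require the axiom of choice.

\subsection{Well-Related Sets and Intervals}

A set is \emph{connex} if $x\SLE y$ or $y\SLE x$ holds for all its elements $x,y$. It is \emph{well-related} if each nonempty subset has a least element. Well-related sets are connex, and connex sets are reflexive. We say that $A$ is \emph{well-complete} (\emph{connex-complete}) if each well-related (connex) subset has a supremum. This includes the empty subset, so such an $A$ has a least element.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item A monotone image of a well-related (connex) set is well-related (connex).
\item If $(W_i)_{i<\lambda}$ is an ordinal-indexed family of well-related (connex) sets with $W_i\SLE W_j$ for $i<j$, then its union is well-related (connex).
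\item A greatest element of a set is a supremum of it. Every finite nonempty well-related set has a greatest element.
\end{enumerate}
\end{lem}
\begin{proof}
The claims about connex sets are immediate. For (1), let $Z\subseteq f(W)$ be nonempty. If $e$ is least in $W\cap f^{-1}(Z)$, then $fe$ is least in $Z$. For (2), let $i$ be the first index at which a given nonempty subset $Z$ of the union meets $W_i$. A least element of $Z\cap W_i$ is least in $Z$. For (3), a greatest element is a bound, and it lies below every bound because it belongs to the set. In a finite well-related set, remove least elements one at a time; the last one removed is greatest.
\end{proof}

Call $X\subseteq A$ \emph{extendable} if $X\cup W$ has a supremum for every well-related $W\subseteq A$ with $X\SLE W$. By Lemma~\ref{lem:basic}(2), every well-related subset of a well-complete set is extendable. For $X,Y\subseteq A$ define the \emph{interval}
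\[
[X,Y]=\{z\in A \mid z\SLE z,\ X\SLE z,\ z\SLE Y\}.
\]

\begin{lem}\label{lem:interval}
If $X$ is extendable and $X\SLE Y$, then $[X,Y]$ is well-complete.
\end{lem}
\begin{proof}
Let $W\subseteq[X,Y]$ be well-related, and let $s$ be a supremum of $X\cup W$ in $A$. Each $y\in Y$ is a bound of $X\cup W$, so $s\SLE Y$. Hence $s\in[X,Y]$. Each bound of $W$ in $[X,Y]$ is also a bound of $X\cup W$, and therefore lies above $s$.
\end{proof}

\subsection{Monoids of Monotone Maps}

A \emph{monotone action} of a monoid $M$ on $A$ assigns to each $f\in M$ a monotone map on $A$, so that $1x=x$ and $(fg)x=f(gx)$. A set of monotone maps generates such an action under composition. A subset $B$ is \emph{invariant} if $fB\subseteq B$ for all $f\in M$. A point $x$ is a \emph{common quasi-fixed point} if $fx\sim x$ for all $f\in M$. It is a \emph{common (strict) fixed point} if $fx=x$ for all $f\in M$. The set of common fixed points is denoted by $\Fix(M)$. On pseudo-ordered sets the two notions agree.

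We say that $f$ \emph{divides} $g$, written $f\mid g$, if $g\in fM$. The monoid is \emph{left reversible} if $fM\cap gM\neq\emptyset$ for all $f,g\in M$. Commutative monoids and groups are left reversible. So is any monoid generated by two elements with $fg=gf^2$: its elements have the form $g^af^b$, and $g^af^b\cdot g^kf^j=g^{a+k}f^{2^kb+j}$.

\section{Existence of Quasi-Fixed Points in Arbitrary Related Sets}
\label{sec:arbitrary}

In \cite{DY22}, a monotone map is shown to have a quasi-fixed point in two situations: when $A$ is fully complete, and when $A$ is well-complete and attractive. We show that well-completeness alone is enough.

\subsection{General Setting}

The idea is to iterate on sets of bounds, whose invariance can be proved without transitivity.

\begin{thm}\label{thm:chain}
Let a monoid $M$ act monotonically on a related set $A$. Suppose that either
\begin{enumerate}
\item $(M,\mid)$ is well-related and $A$ is well-complete, or
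\item $(M,\mid)$ is connex and $A$ is connex-complete.
\end{enumerate}
Then there is a common quasi-fixed point.
\end{thm}
\begin{proof}
We treat case (1). For case (2), replace ``well-related'' by ``connex'' throughout. By recursion on the ordinal $\alpha$, let
\begin{align*}
B_\alpha&=\text{the set of bounds of }\textstyle\bigcup_{\beta<\alpha}W_\beta,\\
G_\alpha&=\text{the set of least elements of }B_\alpha,\\
W_\alpha&=\{gx\mid g\in M,\ x\in G_\alpha\}.
\end{align*}
We first prove by induction that each $B_\alpha$ is invariant. This is clear for $B_0=A$.
\begin{itemize}
\item Successor case: Let $b\in B_{\alpha+1}$ and $f\in M$. Then $fb\in B_\alpha$ by the induction hypothesis. It remains to show that $gx\SLE fb$ for $g\in M$ and $x\in G_\alpha$. One of $f$ and $g$ divides the other.
\begin{itemize}
\item If $g=fh$, then $hx\in W_\alpha$, so $hx\SLE b$. Apply $f$.
\item If $f=gh$, then $hb\in B_\alpha$, so $x\SLE hb$. Apply $g$.
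\end{itemize}
\item Limit case: $B_\alpha$ is the intersection of the invariant sets $B_\beta$ with $\beta<\alpha$.
\end{itemize}
In particular $W_\alpha\subseteq B_\alpha$, so $W_\beta\SLE W_\alpha$ for $\beta<\alpha$.

Next, relate $(g,x)$ to $(g',x')$ in $M\times G_\alpha$ when $g\mid g'$. This relation is well-related. The map $(g,x)\mapsto gx$ is monotone for it: if $g'=gh$, then $hx'\in B_\alpha$ gives $x\SLE hx'$, and so $gx\SLE g'x'$. By Lemma~\ref{lem:basic}, each $W_\alpha$ is well-related, and so is each union $\bigcup_{\beta<\alpha}W_\beta$. Completeness now shows that every $G_\alpha$ is nonempty.

The sets $B_\alpha$ decrease, so by Hartogs' theorem $B_{\alpha+1}=B_\alpha$ for some $\alpha$. Take $x\in G_\alpha$ and $f\in M$. Since $fx\in B_\alpha$, we have $x\SLE fx$. Since $x\in B_{\alpha+1}$ and $fx\in W_\alpha$, we have $fx\SLE x$.
\end{proof}

\subsection{Instances}

The monoid $(\Nat,+)$ is well-related under divisibility, and its actions are the iterations of one map.

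\begin{cor}\label{cor:single}
Every monotone map $f$ on a well-complete related set has a reflexive quasi-fixed point that lies below all strict fixed points of $f$.
\end{cor}
\begin{proof}
Let $Y$ be the set of strict fixed points. The interval $[\emptyset,Y]$ is invariant, and it is well-complete by Lemma~\ref{lem:interval}. Apply Theorem~\ref{thm:chain}(1) to it.
\end{proof}

One would like Tarski's theorem on commuting families to hold in the same generality. It does not. For cancellative commutative monoids, case (2) of Theorem~\ref{thm:chain} is best possible.

\begin{thm}\label{thm:cancellative}
For a cancellative commutative monoid $M$, the following are equivalent.
\begin{enumerate}
\item $(M,\mid)$ is connex.
\item Every monotone action of $M$ on a connex-complete set has a common quasi-fixed point.
\item Every monotone action of $M$ on a reflexive, fully complete set has a common quasi-fixed point.
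\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:chain} shows that (1) implies (2), and (2) clearly implies (3). Suppose that (1) fails, and take $f,g\in M$ neither of which divides the other. In particular, neither is invertible.

Let $A$ consist of two disjoint copies $\{us\mid u\in M\}$ and $\{ut\mid u\in M\}$ of $M$, where $s$ and $t$ are formal symbols. Let $M$ act by multiplication. Declare $x\SLE y$ for all pairs, with the following exceptions:
\begin{itemize}
\item[(a)] $ufs\NLE us$ for all $u\in M$;
\item[(b)] $ut\NLE ugt$ for all $u\in M$;
\item[(c)] $us\NLE wt$ whenever $du=f$ and $dw=g$ for some $d\in M$.
\end{itemize}
The relation is reflexive, by cancellation and $f,g\neq1$. By (a) and (b), no point is a common quasi-fixed point.

The action is monotone because $hx\NLE hy$ implies $x\NLE y$. For an exception of type (a), write $x=as$ and $y=bs$. Then $ha=hbf$, so $a=bf$. Type (b) is the same. For type (c), replace $d$ by $dh$.

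It remains to prove full completeness. No exception has $s$ on its left side: in (a) this would make $f$ invertible, and in (c) it would give $f\mid g$. Likewise no exception has $t$ on its right side. So $s$ is least and $t$ is greatest in $A$. Moreover, $x\NLE s$ only for $x=fs$, and $t\NLE y$ only for $y=gt$. Let $X\subseteq A$.
\begin{itemize}
\item If $fs\notin X$, then $s$ is a bound of $X$, and hence a supremum.
\item If $fs\in X$, then $gt$ is not a bound of $X$, by (c) with $d=1$. The bound $t$ lies below every element other than $gt$, so it is a supremum.
\end{itemize}
Thus (3) fails.
\end{proof}

\begin{exa}\label{exa:two}
Take $M=\Nat^2$. We obtain two commuting monotone maps on a countable, reflexive, fully complete set that have no common quasi-fixed point.
\end{exa}

\section{Common Fixed Points in Well-Complete Pseudo-Ordered Sets}
\label{sec:pseudo}

Example~\ref{exa:two} shows that several maps require some assumption on the relation. In this section we work with pseudo-orders; Section~\ref{sec:completeness} will relax this. Say that a monoid has the \emph{fixed-point property} if each of its monotone actions on a well-complete pseudo-ordered set has a common fixed point. A shift action shows that left reversibility is necessary, even for complete lattices.

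\begin{prop}\label{prop:necessary}
A monoid that is not left reversible acts monotonically on some complete lattice without a common fixed point.
\end{prop}
\begin{proof}
Suppose $fM\cap gM=\emptyset$. The sets $U$ with $fM\subseteq U\subseteq M\setminus gM$ form a complete lattice under inclusion. Put $h\cdot U=\{x\in M\mid xh\in U\}$. Then $h\cdot(k\cdot U)=(hk)\cdot U$. The lattice is invariant because $fM$ and $gM$ are right ideals, and the action is monotone. If $U$ is a common fixed point, then $h\in U$ is equivalent to $1\in h\cdot U=U$, for every $h$. This is impossible, as $f\in U$ and $g\notin U$.
\end{proof}

On a directed-complete poset with a least element, sufficiency is easy. If $x\SLE Mx$, then the orbit $Mx$ is directed and each $fMx$ is cofinal in it. So its supremum $s$ again satisfies $s\SLE Ms$, and one iterates. The argument needs cofinal subsets to have the same supremum, which is false without transitivity.

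\begin{exa}\label{exa:cofinal}
In the chain $0<1<2<\dots<y<w$, delete the pairs $(2n,y)$ for $n\ge1$. The resulting pseudo-ordered set is fully complete. Indeed, a finite subset of $\Nat$ has its usual supremum, and the bounds of any other subset form a nonempty subset of $\{y,w\}$. The supremum of $\Nat$ is $w$, whereas that of the odd numbers is $y$.

Moreover, the sets $\{x\mid x\SLE y\}$ and $\{x\mid 2n\SLE x\}$ for $n\ge1$ have the finite intersection property but empty intersection. So the compactness assumed in \cite{KP18} fails.
\end{exa}

We proceed differently. We reduce countable monoids to a single map on a space of sequences, and we reach the other monoids through descending intersections. The following lemma drives the induction.

\begin{lem}\label{lem:selfimprove}
If $M$ has the fixed-point property and acts monotonically on a well-complete pseudo-ordered set, then $\Fix(M)$ is well-complete.
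\end{lem}
\begin{proof}
Let $X\subseteq\Fix(M)$ be well-related, and let $Y$ be the set of its bounds in $\Fix(M)$. The interval $[X,Y]$ is invariant, and it is well-complete by Lemma~\ref{lem:interval}. A common fixed point in it is a least element of $Y$.
\end{proof}

\subsection{Countable Monoids}

\begin{lem}\label{lem:countable}
Every countable left reversible monoid has the fixed-point property.
\end{lem}
\begin{proof}
Let such a monoid $M$ act monotonically on a well-complete pseudo-ordered set $A$. Call a sequence $(h_0,h_1,\dots)$ in $M$ \emph{exhaustive} if for all $n\in\Nat$ and $g\in M$ there is $m\ge n$ with $h_nh_{n+1}\cdots h_m\in gM$. We make three observations.
\begin{itemize}
\item An exhaustive sequence exists. Fix an enumeration of $M$, and list the elements of $\Nat\times M$ as $(n_m,g_m)_{m\in\Nat}$ with $n_m\le m$. Given $h_0,\dots,h_{m-1}$, let $h_m$ be the first element of $M$ with $(h_{n_m}\cdots h_{m-1})h_m\in g_mM$. It exists by left reversibility.
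\item Every tail of an exhaustive sequence is exhaustive.
\item If $(h_0,h_1,\dots)$ is exhaustive and $c\in M$, then $(c,h_0,h_1,\dots)$ is exhaustive. Only products starting at $c$ need checking. Given $g$, take $d$ with $cd\in gM$, and then $m$ with $h_0\cdots h_m\in dM$. Then $ch_0\cdots h_m\in gM$.
\end{itemize}

Let $Z$ be the set of points $z_0\in A$ for which there are an exhaustive sequence $(h_n)$ and points $z_1,z_2,\dots$ of $A$ such that $z_n=h_nz_{n+1}$ for all $n$. We claim that
\begin{equation}\label{eq:onto}
gZ=Z\qquad\text{for every }g\in M.
\end{equation}
The third observation gives $gZ\subseteq Z$. Conversely, let $z_0\in Z$ be witnessed by $(h_n)$ and $(z_n)$. Take $m$ and $c$ with $h_0\cdots h_m=gc$. Then $z_0=g(cz_{m+1})$. The second observation gives $z_{m+1}\in Z$, and the third gives $cz_{m+1}\in Z$. This proves \eqref{eq:onto}.

Now let $L=[\emptyset,Z]$, which is well-complete by Lemma~\ref{lem:interval}. It is invariant: if $x\SLE Z$, then $gx\SLE gZ=Z$. The power $L^\Nat$ is pseudo-ordered. It is also well-complete, since the projections of a well-related subset are well-related and their unique suprema form a supremum of that subset. Fix an exhaustive sequence $(h_n)$, and consider the monotone map
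\[
T\colon L^\Nat\to L^\Nat,\qquad T(x_0,x_1,\dots)=(h_0x_1,\,h_1x_2,\dots).
\]
By Corollary~\ref{cor:single} and antisymmetry, $T$ has a fixed point $(x_0,x_1,\dots)$. Then $x_0\in Z\cap L$. Both $Z$ and $L$ are invariant, so $gx_0\in Z\cap L$ for each $g\in M$. Since $L\SLE Z$, we get $gx_0\sim x_0$, and thus $gx_0=x_0$.
\end{proof}

\subsection{Descending Intersections}

Intersecting a descending chain of fixed-point sets is the strategy of Baillon~\cite{Bai88} and of Khamsi and Pouzet~\cite{KP18}. Their proofs use compactness, which we replace by a doubly indexed iteration. Note that the sets $A_i$ below need not agree about suprema.

\begin{lem}\label{lem:intersection}
Let $\lambda>0$ be an ordinal, and let $(A_i)_{i<\lambda}$ be well-complete subsets of a pseudo-ordered set, with $A_j\subseteq A_i$ for $i\le j$. Then $\bigcap_{i<\lambda}A_i$ is well-complete.
\end{lem}
\begin{proof}
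We first show that the intersection is nonempty. We construct points $p_{\alpha,j}\in A_j$, for all ordinals $\alpha$ and all $j<\lambda$, such that:
\begin{itemize}
\item[(a)] $p_{\alpha,j}$ is the supremum in $A_j$ of $W_{\alpha,j}=\{p_{\beta,i}\mid \beta<\alpha,\ j\le i<\lambda\}$;
\item[(b)] $p_{\beta,i}\SLE p_{\alpha,j}$ whenever $(\beta,i)\le(\alpha,j)$ in the lexicographic order.
\end{itemize}
Suppose this has been done for all first indices below $\alpha$. The set $W_{\alpha,j}$ lies in $A_j$. By (b) it is a monotone image of a well-ordered set, so it is well-related. Hence (a) defines $p_{\alpha,j}$.

To verify (b), fix $j$. We prove by induction on $\beta<\alpha$ that $p_{\beta,i}\SLE p_{\alpha,j}$ for all $i<\lambda$.
\begin{itemize}
\item If $i\ge j$, then $p_{\beta,i}\in W_{\alpha,j}$, and the claim follows from (a).
\item If $i<j$, then $p_{\alpha,j}\in A_j\subseteq A_i$. By the induction hypothesis, $p_{\alpha,j}$ is a bound of $W_{\beta,i}$. As $p_{\beta,i}$ is the least such bound in $A_i$, the claim follows.
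\end{itemize}
In particular, for $i\le j$ the point $p_{\alpha,j}$ is a bound of $W_{\alpha,i}$ in $A_i$, so $p_{\alpha,i}\SLE p_{\alpha,j}$. This completes the construction.

By Hartogs' theorem, there are $\beta<\alpha$ with $p_{\beta,0}=p_{\alpha,0}$. Call this point $p$. For every $i$, (b) gives $p\SLE p_{\beta,i}$ and $p_{\beta,i}\SLE p$. Hence $p=p_{\beta,i}\in A_i$.

Finally, let $X$ be a well-related subset of $\bigcap_iA_i$, and let $Y$ be the set of its bounds in $\bigcap_iA_i$. The sets $[X,Y]\cap A_i$ descend. Each is well-complete, by Lemma~\ref{lem:interval} applied in $A_i$. By the first part they have a common point, which is a least element of $Y$.
\end{proof}

\subsection{Arbitrary Monoids}

\begin{thm}\label{thm:reversible}
A monoid has the fixed-point property if and only if it is left reversible.
\end{thm}
\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. We prove sufficiency by induction on $\kappa=|M|$. By Lemma~\ref{lem:countable} we may assume that $\kappa$ is uncountable. Enumerate $M$ as $(g_j)_{j<\kappa}$. Using this enumeration, fix maps $r,r'\colon M^2\to M$ with $f\,r(f,g)=g\,r'(f,g)$ for all $f,g$.

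For $i<\kappa$, let $M_i$ be the closure of $\{1\}\cup\{g_j\mid j<i\}$ under multiplication, $r$ and $r'$. The $M_i$ form an increasing chain of left reversible submonoids with union $M$, and $|M_i|\le\max(|i|,\aleph_0)<\kappa$. So each $M_i$ has the fixed-point property.

Let $M$ act monotonically on a well-complete pseudo-ordered set. The sets $\Fix(M_i)$ descend, and they are well-complete by Lemma~\ref{lem:selfimprove}. By Lemma~\ref{lem:intersection}, their intersection $\Fix(M)$ is nonempty.
\end{proof}

\subsection{The Axiom of Choice}

The results of \cite{DY22} avoid the axiom of choice. We have used it only to well-order $M$, so the proofs above work in ZF for every well-orderable monoid. For commuting families we can say exactly what is needed. Let $\WW(I)$ be the smallest family of subsets of $I$ that contains all singletons and is closed under ordinal-indexed unions, including the empty union.

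\begin{prop}[in ZF]\label{prop:choice}
For a set $I$, the following are equivalent.
\begin{enumerate}
\item $I\in\WW(I)$.
\item Every commuting family $(f_i)_{i\in I}$ of monotone maps on a well-complete pseudo-ordered set has a well-complete set of common fixed points.
\item Every commuting family $(f_i)_{i\in I}$ of monotone maps on a well-complete poset has a common fixed point.
\end{enumerate}
\end{prop}
\begin{proof}
Call $K\subseteq I$ \emph{good} if, for every family as in (2), the set $\Fix_K$ of common fixed points of the $f_i$ with $i\in K$ is well-complete. The empty set is good. Singletons are good by Corollary~\ref{cor:single} and Lemma~\ref{lem:selfimprove}. If $K$ and $K'$ are good, then so is $K\cup K'$, because the whole family restricts to the well-complete set $\Fix_K$. By induction on the length, with Lemma~\ref{lem:intersection} at limits, ordinal-indexed unions of good sets are good. So all members of $\WW(I)$ are good, and (1) implies (2).

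Clearly (2) implies (3). Finally, $\WW(I)$ is a well-complete poset under inclusion, and the maps $K\mapsto K\cup\{i\}$ on it are monotone and commute. Their only possible common fixed point is $I$. Thus (3) implies (1).
\end{proof}

It is consistent with ZF that some infinite set $I$ is not the union of two disjoint infinite sets~\cite{Jec73}. For such an $I$, any ordinal-indexed union of finite subsets is finite. Otherwise, sending each element of the union to the first index at which it occurs would map it onto an infinite set of ordinals, and splitting that set would split $I$. Hence $I\notin\WW(I)$, and Theorem~\ref{thm:reversible} cannot be proved in ZF alone.

\section{Completeness of Common (Quasi-)Fixed Points}
\label{sec:completeness}

We now pass from existence to completeness. Here even a single map needs an assumption on the relation, as shown in \cite[Section~4]{DY22}. We call $A$ \emph{weakly attractive} if \eqref{eq:attract} holds whenever $x\sim y$ and $z$ is \emph{reflexive}.

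\begin{exa}
Let $A=\{\bot,x,y\}$, where $\bot\SLE A$, $x\sim y$, and no other pairs are related. This set is well-complete and weakly attractive. It is not attractive, since attractivity would force $x\SLE x$.
\end{exa}

\subsection{General Completeness}

As in \cite{DY22}, we allow strict fixed points to be mixed with quasi-fixed ones. The passage to the quotient by $\sim$ in the proof is also taken from there.

\begin{thm}\label{thm:main}
Let $A$ be weakly attractive, and let $F$ be a set of monotone maps on $A$ that generates a left reversible monoid. Let $Q$ be any set with
\[
\{p\in A\mid p\SLE p,\ \forall f\in F.\ fp\sim p\}\ \subseteq\ Q\ \subseteq\
\{q\in A\mid \forall f\in F.\ fq\sim q\ \vee\ fq=q\}.
\]
\begin{enumerate}
\item Every $X\subseteq Q$ that is extendable in $A$ has a supremum in $Q$.
\item Suppose that $A$ is $\CC$-complete, and that $X\cup W\in\CC$ for all $X,W\subseteq A$ such that $X\in\CC$, $W$ is well-related and $X\SLE W$. Then $Q$ is $\CC$-complete.
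\end{enumerate}
\end{thm}
\begin{proof}
Under the assumptions of (2), every subset of $A$ in $\CC$ is extendable. So it suffices to prove (1). Let $Y$ be the set of bounds of $X$ in $Q$, and put $J=[X,Y]$. By Lemma~\ref{lem:interval}, $J$ is well-complete.

First we check that $J$ is invariant. Let $z\in J$ and $f\in F$.
\begin{itemize}
\item $fz$ is reflexive, because $z$ is.
\item For $x\in X$ we have $fx\SLE fz$, and either $fx\sim x$ or $fx=x$. Weak attractivity gives $x\SLE fz$.
\item For $y\in Y$ we have $fz\SLE fy$, and in the same way $fz\SLE y$.
\end{itemize}

All elements of $J$ are reflexive, so $J$ is attractive. It follows that $\sim$ is an equivalence relation on $J$, and that whether $x\SLE y$ holds depends only on the classes of $x$ and $y$. Hence $J/{\sim}$ is pseudo-ordered, and the projection $\pi$ satisfies
\[
\pi x\SLE\pi y\iff x\SLE y .
\]
If $V\subseteq J/{\sim}$ is well-related, then so is $\pi^{-1}(V)$, and $\pi$ sends any supremum of $\pi^{-1}(V)$ in $J$ to a supremum of $V$. So $J/{\sim}$ is well-complete.

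Monotone maps preserve $\sim$, so the monoid generated by $F$ acts monotonically on $J/{\sim}$. Theorem~\ref{thm:reversible} gives $p\in J$ with $fp\sim p$ for all $f\in F$. As $p$ is reflexive, it belongs to $Q$. Since $p\in[X,Y]$, it is a least element of $Y$.
\end{proof}

The reduction just given uses no choice. So Theorem~\ref{thm:main} holds in ZF when $F$ is well-orderable, and also for the commuting families covered by Proposition~\ref{prop:choice}.

\subsection{Instances}

Let $A$, $F$ and $Q$ be as in Theorem~\ref{thm:main}.

\medskip\noindent\emph{One map:}
Take $F=\{f\}$, and let $Q$ consist of the quasi-fixed points and any set of strict fixed points. The conditions on $\CC$ in \cite{DY22} imply the one in Theorem~\ref{thm:main}(2). We recover the main theorem of that paper, with weak attractivity in place of attractivity.

\medskip\noindent\emph{Full, connex, directed and well-completeness:}
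The condition on $\CC$ is trivial for the class of all sets. It holds for connex sets and for well-related sets by Lemma~\ref{lem:basic}(2). It also holds for \emph{directed} sets, those in which any two elements have a bound in the set. Indeed, two elements of $W$ are bounded by one of them, and a pair $x\in X$, $w\in W$ is bounded by $w$. So $Q$ inherits each of these four kinds of completeness from $A$. For antisymmetric relations, $Q$ may be taken to be the set of strict common fixed points, which gives the following.

\begin{cor}
Let $A$ be antisymmetric and fully complete, connex-complete, directed-complete or well-complete, the empty set being included in each case. Then the common fixed points of any commuting family of monotone maps on $A$ form a set that is complete in the same sense. In particular, there is a least common fixed point.
\end{cor}

This removes transitivity and reflexivity from the theorems of Tarski and Markowsky on commuting families, and finiteness from that of Stouti and Maaden.

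\medskip\noindent\emph{Transitive relations:}
If $A$ is transitive and $X\SLE W\neq\emptyset$, then $X\cup W$ and $W$ have the same bounds. So if $A$ is also well-complete, every set with a supremum is extendable. In that case $Q$ inherits $\CC$-completeness for every class $\CC$.

\subsection{Necessity of the Assumptions}

Left reversibility cannot be weakened, by Proposition~\ref{prop:necessary}. We turn to the other two assumptions. Without transitivity, the closure condition on $\CC$ cannot be dropped, even if $\CC$ contains all well-related sets.

\begin{exa}
Start with the lattice
\[
\bot<a,b<s_0<s_1<\dots<t<t'<\dots<r_1<r_0,
\]
in which $a$ and $b$ are incomparable. Reverse two pairs: replace $b\SLE t$ by $t\SLE b$, and $a\SLE t'$ by $t'\SLE a$. The result is a pseudo-ordered set $A$. Every pair in $A$ has a supremum, because $\{a,b\}$ has supremum $s_0$ and all other pairs are comparable.

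To see that $A$ is well-complete, let $W$ be well-related and nonempty. If $W$ is finite or contains some $r_n$, then it has a greatest element. Otherwise $W$ contains infinitely many $s_n$. Its bounds then lie in the chain $t<t'<\dots<r_1<r_0$, and it suffices to show that $t$ or $t'$ is a bound. If $a\notin W$, then $t'$ is one. If $a\in W$, then $b,t'\notin W$, since neither $\{a,b\}$ nor $\{a,s_n,t'\}$ has a least element. So $t$ is a bound.

Let $f$ send each $s_n$ to $s_{n+1}$ and fix all other points. It is monotone. Among its fixed points, the bounds of $\{a,b\}$ are the $r_n$, and none of them is least. So $\CC$-completeness is not inherited when $\CC$ consists of the well-related sets and the pairs.
\end{exa}

For reflexive relations, weak attractivity is the same as attractivity, and it is characterized by the conclusion of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:horn}
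Let $R$ be a reflexive related set with a least element $\bot$. The following are equivalent.
\begin{enumerate}
\item $R$ is attractive.
\item For every well-complete $A\subseteq R\times(\omega+2)$ and every monotone map on $A$, the set of quasi-fixed points is well-complete.
\end{enumerate}
\end{thm}
\begin{proof}
Attractivity passes to products and subsets, so (1) implies (2) by Theorem~\ref{thm:main}. Suppose that $R$ is not attractive. There are two cases. In both, we call the second coordinate of a point its \emph{level}.
\begin{itemize}
\item There are $x\sim y$ and $z$ with $z\SLE y$ and $z\NLE x$. Let $A$ consist of
\[
o=(\bot,0),\qquad c=(z,1),\qquad p=(x,2),\qquad q=(y,2).
\]
It is finite and has a least element, so it is well-complete by Lemma~\ref{lem:basic}(3). Put $fo=fc=c$ and $fp=fq=q$. The value of $f$ depends only on the level and increases with it, so $f$ is monotone. Its quasi-fixed points are $c$, $p$ and $q$. None of them is least, since $c\NLE p$, $p\NLE c$ and $q\NLE c$.

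\item There are $x\sim y$ and $z$ with $y\SLE z$ and $x\NLE z$. Let $A$ consist of
\[
a=(x,0),\qquad c_n=(y,n)\ \ (n\in\Nat),\qquad s=(y,\omega),\qquad r=(z,\omega+1).
\]
Then $c_0$ is least in $A$, and $a$ and $r$ are incomparable. Let $W\subseteq A$ be infinite and well-related. If $r\in W$, then $a\notin W$, and $r$ is greatest in $W$. If $r\notin W$, then $s$ is a supremum of $W$. So $A$ is well-complete.

Put $fa=c_0$ and $fs=r$, and let $f$ fix the other points. Again the value of $f$ depends only on the level and increases with it, so $f$ is monotone. Every point except $s$ is quasi-fixed. But $s$ is the only bound of the well-related set $\{a,c_0,c_1,\dots\}$.
\end{itemize}
In either case (2) fails.
\end{proof}

The models of a set of universal Horn sentences are closed under products and subsets. Reflexivity, transitivity, antisymmetry and attractivity are all conditions of this kind. Suppose that such a condition holds in all posets, and that it guarantees the inheritance of well-completeness by the quasi-fixed points of one map. By Theorem~\ref{thm:horn}, each of its reflexive well-complete models is attractive.

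\section{Conclusion}

The completeness theorem for non-transitive relations holds for exactly the left reversible monoids. Its assumption on the relation is optimal among Horn conditions in the reflexive case. For mere existence, one map needs no assumption on the relation beyond well-completeness, while two commuting maps do.

Two questions remain. First, we have classified the monoids that need no order assumption only in the cancellative commutative case, and only for connex or full completeness. For instance, we do not know whether every monotone action of $(\mathbb{Q}_{\ge0},+)$ on a well-complete related set has a common quasi-fixed point. Second, Theorem~\ref{thm:horn} concerns reflexive relations, and we do not claim that weak attractivity is optimal without reflexivity.

\end{document}
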